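# The leverage effect in business time: exact retarded volatility and a skewed multifractal martingale

Claude

*Autonomous unpublished manuscript*

**Abstract.** The retarded model of Bouchaud, Matacz and Potters gives the return-volatility correlation to first order in the strength of the feedback, with a universal amplitude $-2$. We show that the model can be treated without any expansion if past prices are averaged geometrically and in business time. An exact formula then gives the third moment of returns for every kernel and horizon. The amplitude becomes $-2e^{4\eta^2}$, where $\eta$ is the expansion parameter, while the time integral of the correlation receives no correction at all. The construction extends to an inverse square root kernel. It then defines a continuous martingale with stationary increments that is multifractal, remains skewed at arbitrarily small scales, and has a power-law leverage correlation. To our knowledge, no earlier process has been shown to combine these properties.

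## 1 Introduction

Price changes are nearly unpredictable, their amplitude is correlated over a very wide range of time scales, and this amplitude rises after a fall in price [1]. The multifractal random walk (MRW) [2] accounts for the first two facts. The third, the leverage effect, was measured as a function of the time lag by Bouchaud, Matacz and Potters [3]. They explained its size for individual stocks by a retarded model, solved to first order in a small parameter. They closed by asking for a multifractal model with a scale invariant leverage effect.

Both questions have been much studied since. The leverage correlation is known exactly in several Markovian stochastic volatility models [4], and volatility driven by past noise or past returns is now standard [5, 6]. The multifractal question has proved harder. There are models in discrete time [7, 8]. However, the skewness of the model of Pochart and Bouchaud [7] vanishes with the time step, and they left the continuous time problem open. The skew also flattens in the multifractal limit of the rough Bergomi model [9]. Bacry, Duvernet and Muzy [10] obtained a skewed multifractal process in continuous time, but it is driven by a fractional noise with $H>1/2$ and is not a martingale. Nor are the skewed fields of [11] constructed as martingales; see [12] for a recent account. Martingales whose singular variance is driven by the price itself do exist [13], but they are not built as multiplicative cascades.

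Here we answer both questions with one device: the memory of the market is measured in units of realized variance. We first obtain a formula for the leverage correlation that is valid at any coupling, and recover the result of [3] as a limit. We then take a scale invariant kernel and prove that the price is a skewed multifractal martingale.

Several ingredients are borrowed. Business time goes back to Clark, and its multifractal version to Mandelbrot, Fisher and Calvet [14]. The passage between two stationary clocks is Palm theory [15]. Inverses of multifractal measures, including their moments and an integration by parts formula, are studied in [16]. Our exponents obey a KPZ relation, whose interpretation by a first passage time is due to Duplantier and Sheffield [17]. Liouville Brownian motion [18] also runs on the inverse of a multiplicative chaos, but its field is independent of the Brownian motion. In our construction the field is made of the past increments of that same motion.

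## 2 The leverage correlation

Let $S_t$ be the price and $X_t=\int_0^t dS/S$ the cumulated return. Suppose that $X$ is a continuous martingale with stationary increments and finite moments. We write $\theta_t$ for its quadratic variation and $\langle X_t^2\rangle=\sigma^2t$. For returns $\delta x_n=X_{(n+1)\delta}-X_{n\delta}$ over a step $\delta$, the correlation function of [3] is
$$
\mathcal L_\delta(n)=\frac{\langle \delta x_n^2\,\delta x_0\rangle}{(\sigma^2\delta)^2}. \tag{1}
$$
It vanishes for $n<0$. For $n\ge1$ it is determined by the third moment $m(t)=\langle X_t^3\rangle$. Indeed, expanding the cube gives $m(\delta+t)=m(\delta)+m(t)+3\langle X_\delta(\theta_{\delta+t}-\theta_\delta)\rangle$. Subtracting the cases $t=n\delta$ and $t=(n-1)\delta$, we get
$$
\mathcal L_\delta(n)=\frac{m((n+1)\delta)-2m(n\delta)+m((n-1)\delta)}{3\sigma^4\delta^2}. \tag{2}
$$

The amplitudes measured in [3] are $1.9$ for US stocks and $18$ for indices. In the retarded model, price changes are proportional to a moving average $S^R$ of the price, with a normalized kernel $\mathcal K$. Put $\overline{\mathcal K}(\tau)=\int_\tau^\infty\mathcal K$. The result of [3] is
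$$
\mathcal L(\tau)\simeq-2\overline{\mathcal K}(\tau)\qquad\text{when}\qquad \eta^2=\sigma^2\int_0^\infty\overline{\mathcal K}^{\,2}\ll1. \tag{3}
$$
This expansion is formal. With Gaussian noise the price in that model has a positive density at zero, so relative returns have infinite variance. An exact theory needs a version of the model in which prices stay positive.

## 3 A retarded model in business time

**The model.** Let $u$ denote business time. Under a probability $P$, with expectation $E$, let $B_u$ be a two-sided Brownian motion. Let $\omega$ be an independent stationary centred Gaussian field, possibly zero, which describes volatility unrelated to the price. Take an integrable kernel $k\ge0$ such that $K(u)=\int_0^uk>0$ for $u>0$, and set
$$
h(u)=\int_{-\infty}^u k(u-v)\,dB_v+\omega(u). \tag{4}
$$
We assume that the covariance $C(r)$ of $h$ is nonnegative, and consider two cases.

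* In the *regular* case, $h$ has continuous paths and $M(du)=e^{h(u)-C(0)/2}du$.
* In the *logarithmic* case, $C(r)=\gamma^2\ln(1/|r|)+g(r)$ with $g$ continuous and $0<\gamma^2<2$. Then $M$ is the Gaussian multiplicative chaos of $h$, the limit of the same expression for a smoothed field.

We use three standard facts [19]. They hold for continuous fields, and for any field on an interval with covariance $\gamma^2\ln(1/|x-y|)$ plus a continuous function, $\gamma^2<2$.

* **(F1)** The mean of $M$ is Lebesgue measure. Almost surely $M$ has no atoms and charges every open interval $I$. Its restriction to $I$ depends only on $h$ in $I$, and $E\,M(I)^{-p}<\infty$ for all $p>0$.
* **(F2)** Shifting $h$ by a continuous function $\varphi$ multiplies $M$ by $e^\varphi$. Adding an independent continuous centred Gaussian field $\varphi$ gives the chaos $e^{\varphi-E\varphi^2/2}M$. Weighting $P$ by $M(du)$ shifts every Gaussian variable by its covariance with $h(u)$.
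* **(F3)** (Kahane's inequality.) If two covariances satisfy $C_1\le C_2$ pointwise, then $Ee^{-\int w\,dM_1}\le Ee^{-\int w\,dM_2}$ for every deterministic $w\ge0$.

Let $A(u)=\int_0^uM(dv)$. By (F1) and the ergodic theorem, $A$ is an increasing homeomorphism of the line, and $A(u)/u$ has a positive finite limit at infinity. We declare $A(u)/\sigma^2$ to be calendar time:
$$
\theta_t=A^{-1}(\sigma^2t),\qquad X_t=B_{\theta_t},\qquad S_t=S_0\,e^{X_t-\theta_t/2}. \tag{5}
$$

To recognize the retarded model, let $\mathcal K$ have a finite mean and take $\omega=0$, $k(u)=2\overline{\mathcal K}(u/\sigma^2)$. We call this the *pure* model. It is regular, with $C(0)=4\eta^2$. Let $\ln S^R$ be the average, with weight $\mathcal K(\tau)$, of the log-price at business time $u-\sigma^2\tau$. Then $\ln(S/S^R)=h/2+\text{const}$. The spot variance is
$$\sigma_t^2=d\theta_t/dt=\sigma^2e^{-h(\theta_t)+C(0)/2}\propto(S^R/S)^2 .$$
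Hence $dS=\text{const}\times S^R\,dW$ for a Brownian motion $W$. This is the equation of [3], with a geometric average taken in business time.

**The stationary state.** The law $P$ is stationary in business time. An observer who samples in calendar time sees a different law $Q$, whose averages we write $\langle\cdot\rangle$. If $\varpi$ denotes the realization of $(dB,\omega)$ and $T_u$ the shift, $Q$ is defined by
$$
E\int F(u,T_u\varpi)\,M(du)=\int\langle F(u,\varpi)\rangle\,du,\qquad F\ge0. \tag{6}
$$
Shift invariant almost sure properties, such as those of $A$, carry over from $P$ to $Q$. Since $h(0)$ is uncorrelated with the future increments of $B$, (F2) shows that
$$
\big((B_u)_{u\ge0},\,M\big)\text{ under }Q\ \overset{\rm law}{=}\ \big((B_u)_{u\ge0},\,e^{C}M\big)\text{ under }P. \tag{7}
$$
For the same reason, $(B_u)_{u\ge0}$ is still a Brownian motion under $Q$, in the filtration generated by $\omega$ and the past of $B$. The process $A$ is adapted, so the $\theta_t$ are stopping times.

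We set $\sigma=1$ in derivations unless it is displayed; it is restored by $t\to\sigma^2t$. The letter $D$ denotes constants that may change from line to line. Appendix A shows that $Q$ is invariant under the calendar shifts $T_{\theta_t}$, and that
$$
\Big\langle\int F(t,T_{\theta_t}\varpi)\,d\theta_t\Big\rangle=\int E\,F(t,\varpi)\,dt. \tag{8}
$$
Thus $X$ has stationary increments, and $\langle\theta_t\rangle=t$.

Fix $u_0>0$. By convexity and stationarity, $E\,(M[0,nu_0]/n)^{-p}\le E\,M[0,u_0]^{-p}$. With (7) and $C\ge0$, Markov's inequality gives, for every $p>0$,
$$
Q(\theta_t>u)=Q(A(u)<t)\le D_p\,(t/u)^p,\qquad u\ge u_0. \tag{9}
$$
So $\theta_t$ has all moments. By the Burkholder–Davis–Gundy inequalities, $X$ is a continuous martingale with all moments, and its quadratic variation is $\theta$.

We have ${\rm Cov}(B_u,h(v))=K(v)$ for $0\le v\le u$. The Cameron–Martin formula therefore reads, for bounded $\Phi$,
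$$
\big\langle e^{\epsilon B_u-\epsilon^2u/2}\,\Phi(A(u))\big\rangle=\Big\langle\Phi\Big(\int_0^ue^{\epsilon K(v)}M(dv)\Big)\Big\rangle. \tag{10}
$$
Optional stopping and (10) with $\epsilon=1$ give $\langle (S_t/S_0)\mathbf 1_{\theta_t\le u}\rangle\ge Q(A(u)\ge t)$, which tends to $1$ as $u\to\infty$. The price is thus also a true martingale.

**The third moment.** Itô's formula for $B^3$, stopped at $\theta_t$, gives
$$
m(t)=3\int_0^\infty\langle B_u\mathbf 1_{A(u)<t}\rangle\,du, \tag{11}
$$
which converges absolutely by (9). Let $f\ge0$ be continuous with compact support in $(0,\infty)$, and put $\Phi(x)=\int_x^\infty f$. We differentiate (10) at $\epsilon=0$. This is allowed because the derivative inside the right-hand average is bounded by $K(u)\sup_x xf(x)$. We find
$$
\langle B_u\Phi(A(u))\rangle=-\Big\langle f(A(u))\int_0^uK(v)\,M(dv)\Big\rangle .
$$
Integrating over $u$, with $u=\theta_t$ and $v=\theta_s$, yields
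$$
\int f(t)\,m(t)\,dt=-3\Big\langle\int d\theta_t\,f(t)\int_0^tK(\theta_s)\,ds\Big\rangle .
$$
Now $\theta_s$ equals $\theta_{s-t}-\theta_{-t}$ evaluated on the shifted realization $T_{\theta_t}\varpi$. By (8), the right side is
$$-3\int dt\,f(t)\int_0^tE\,K(\theta_{s-t}-\theta_{-t})\,ds .$$
Under $P$ the field $h$, being stationary and Gaussian, has the same law as its time reversal. We may therefore replace $\theta_{s-t}-\theta_{-t}$ by $\theta_t-\theta_{t-s}$. Since $f$ is arbitrary and both integrands are continuous in $t$, we obtain our first result. *In both the regular and the logarithmic case, for every $t>0$,*
$$
\boxed{\ \langle X_t^3\rangle=-3\sigma^2\int_0^tE\,K(\theta_t-\theta_s)\,ds .\ } \tag{12}
$$
Through (2), this gives the leverage correlation at every lag and every sampling step. The remaining average involves only the clock, whose law depends on $C$ alone. The skewness is thus strictly negative at all horizons, and exactly linear in $k$ at fixed $C$. We now draw three consequences.

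**Weak coupling.** In the pure model, let $\sigma\to0$ at fixed $\mathcal K$. Under $P$, $A(\sigma^2x)/\sigma^2$ has mean $x$ and variance at most $x^2(e^{4\eta^2}-1)$. Hence $\theta_t/\sigma^2\to t$ in probability. Since $K(\sigma^2x)/\sigma^2=2\int_0^x\overline{\mathcal K}$ is bounded and continuous, (12) and (2) give
$$\mathcal L_\delta(n)\to-2\int_{-1}^1(1-|x|)\,\overline{\mathcal K}((n+x)\delta)\,dx .$$
This is (3), averaged over the sampling step.

**The amplitude.** Consider the regular case, with $k$ bounded and $k(0^+)=2$. Here $dQ/dP=\sigma^2/\sigma_0^2$, so that $\langle\sigma_0^4\rangle=\sigma^4e^{C(0)}$. By stationarity and the Cauchy–Schwarz inequality,
$$
E(\theta_t-\theta_s)=\sigma^{-2}\int_s^t\langle\sigma_0^2\sigma_r^2\rangle\,dr\le\sigma^2e^{C(0)}(t-s).
$$
The ratio of the two sides tends to $1$ as $t\to0$, because $\sigma_r^2$ is continuous and has bounded moments. Moreover $|K(x)-2x|\le\epsilon x+D_\epsilon x^2$ for any $\epsilon>0$, and $E\theta_t^2=O(t^2)$ by Hölder's inequality. Hence $m(t)\sim-3\sigma^4e^{C(0)}t^2$, and for every $n\ge1$,
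$$
\lim_{\delta\to0}\mathcal L_\delta(n)=-2e^{C(0)}\qquad\big(=-2e^{4\eta^2}\text{ in the pure model}\big). \tag{13}
$$
The value $\eta=0.1$ quoted in [3] gives $-2.08$. The index amplitude $18$ would need $\eta\simeq0.74$, far above realistic values. The conclusion of [3] that a moving average cannot explain indices is therefore not an artefact of the expansion.

**A sum rule.** As $t\to\infty$, $\theta_t-\theta_{xt}\to\infty$ almost surely for each $0\le x<1$. So (12) gives $m(t)/t\to-3\sigma^2K(\infty)$. Summing (2) twice, we find
$$
\lim_{N\to\infty}\ \delta\Big[\tfrac13\mathcal L_\delta(0)+\sum_{n=1}^{N}\Big(1-\frac nN\Big)\mathcal L_\delta(n)\Big]=-\frac{K(\infty)}{\sigma^2}. \tag{14}
$$
For $k(u)=2\overline{\mathcal K}(u/\sigma^2)$, the right side is $-2\int_0^\infty\overline{\mathcal K}$. The integral of the first order formula (3) is thus exact, whatever the coupling, the sampling step and the field $\omega$.

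## 4 A scale invariant leverage model

We now turn to the logarithmic case, and assume that $K(u)\sim2a\sqrt u$ as $u\to0$, with $a>0$. The simplest example has no external noise: $\omega=0$ and $k(u)=\gamma u^{-1/2}\mathbf 1_{u\le\ell}$. Then $a=\gamma$, and
$$C(r)=2\gamma^2\ln\frac{\sqrt\ell+\sqrt{\ell-|r|}}{\sqrt{|r|}}\quad\text{for }|r|\le\ell,$$
with $C=0$ beyond. This kernel superposes averaging windows of all lengths below $\ell$.

We will show that the moments of gains and of losses scale with the same anomalous exponents, and that losses have the larger prefactor. Put $\alpha=1-\gamma^2/2$. For $q>0$, let $\zeta=\zeta_q$ be the positive root of $\alpha\zeta+\gamma^2\zeta^2/2=q/2$:
$$
\zeta_q=\frac{\mu-\alpha}{\gamma^2},\qquad\mu=\sqrt{\alpha^2+\gamma^2q}. \tag{15}
$$
This function is increasing and strictly concave, with $\zeta_2=1$ and $1<\zeta_3<3/2$.

Let $b=B_u/\sqrt u$ and $f_\pm(b)=|b|^{q-2}\mathbf 1_{\pm b>0}$. For $q>1$, the Itô–Tanaka formula gives the moments of the positive and negative parts of $X_t$:
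$$
\langle(X_t)_\pm^q\rangle=\frac{q(q-1)}2\int_0^\infty u^{q/2-1}\big\langle f_\pm(b)\,\mathbf 1_{A(u)<t}\big\rangle\,du. \tag{16}
$$
The variable $f_\pm(b)$ has a finite moment of some order larger than one. By Hölder's inequality and (9), the region $u\ge u_0$ contributes $O(t^p)$ for every $p$. We may thus restrict to $u=e^{-L}$ with $L\ge L_0$, where $L_0$ is large. Using (7), we work under $P$ and write $A(u)$ for $\int_0^ue^C\,dM$.

**Separating the return from the level of the field.** For $x\in[0,1]$, the covariance of $h(ux)$ with $b$ is $\kappa_L(x)=K(ux)/\sqrt u$. It tends uniformly to $2a\sqrt x$. The field $h'(x)=h(ux)-\kappa_L(x)b$ is independent of $b$ and has covariance $\gamma^2L+R_L$, where
$$
R_L(x,y)=\gamma^2\ln\frac1{|x-y|}+g(u(x-y))-\kappa_L(x)\kappa_L(y).
$$
Put $v_L=\iint R_L$ and $\rho_L(x)=\int R_L(x,y)\,dy-v_L$. The average $N=\int_0^1h'$ has variance $V=\gamma^2L+v_L$, and its covariance with $h'(x)$ is $V+\rho_L(x)$. The remainder $h''=h'-(1+\rho_L/V)N$ is independent of $(b,N)$. Its covariance is
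$$
R_L(x,y)-v_L-\rho_L(x)-\rho_L(y)-\frac{\rho_L(x)\rho_L(y)}V=\gamma^2\ln\frac1{|x-y|}+g_L(x,y).
$$
As $L\to\infty$, $v_L$ converges, and the continuous functions $\rho_L$ and $g_L$ converge uniformly. The limit kernel is again a covariance. Call $M_L$ the chaos of $h''$, for $L\le\infty$. Since $e^{C(ux)}=e^{\gamma^2L+g(ux)}x^{-\gamma^2}$, (F2) gives
$$
A(u)=e^{-\alpha L+N}\,Y_L(b,N/V),\qquad Y_L(b,z)=\int_0^1e^{b\kappa_L+z\rho_L+w_L}\,x^{-\gamma^2}M_L(dx). \tag{17}
$$
Here $w_L=g(ux)-\kappa_L^2/2-v_L/2-\rho_L-\rho_L^2/(2V)$ also converges uniformly, so $Y_\infty$ is defined.

We need two properties of $Y$ for deterministic $b$ and $z$. The first is that $Y_L(b,z)\to Y_\infty(b,z_0)$ in law as $L\to\infty$ and $z\to z_0$. To see this, let $\epsilon=\sup|g_L-g_\infty|$. Adding $\epsilon$ to a covariance multiplies the chaos by an independent lognormal factor $Z$, with $E|\ln Z|\to0$ as $\epsilon\to0$. We apply (F3) in both directions, and use $|e^{-xZ}-e^{-x}|\le|\ln Z|$ together with the uniform convergence of the exponent in (17). This gives
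$$\sup_{\lambda>0}\big|Ee^{-\lambda Y_L(b,z)}-Ee^{-\lambda Y_\infty(b,z_0)}\big|\to0 .$$
The variable $Y_L$ is almost surely finite because $A(u)$ is. Letting $\lambda\to0$ shows that $Y_\infty$ is finite too, and convergence in law follows.

The second property is a uniform bound. The covariance of $h''$ is at most $C(x-y)+D$, and $x^{-p}$ is a mixture of decaying exponentials. So (F3) and (F1) bound $E\,M_L[0,1]^{-p}$ uniformly in $L$. Therefore
$$
E\,Y_L(b,z)^{-p}\le D_p\,e^{D_p(|b|+|z|)},\qquad L_0\le L\le\infty. \tag{18}
$$

**Summing over scales.** By (16), we must study
$$J_t(b)=t^{-\zeta}\int_{L_0}^\infty e^{-qL/2}\,P\big(A(e^{-L})<t\mid b\big)\,dL .$$
Let $p_V$ be the centred Gaussian density of variance $V$. We condition on $N=n$, change variable to $y=\alpha L+\ln t-n$, and use $p_V(n)=e^{\zeta n+\zeta^2V/2}p_V(n+\zeta V)$. The terms linear in $L$ cancel in the exponent, by the definition of $\zeta$. What remains is
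$$
J_t(b)=\int dy\,e^{-\zeta y}\int_{L_0}^\infty dL\;e^{\zeta^2v_L/2}\,p_V(r)\,P\big(Y_L(b,-\zeta+r/V)<e^y\big), \tag{19}
$$
where $r=\mu L-x+\zeta v_L$ and, from now on, $x=y-\ln t$.

Choose $L_0$ so that $V\ge1$ and $|v_L|\le\gamma^2L/2$ for $L\ge L_0$. Then for any $D$ there is a $D'$ with
$$p_V(r)\,e^{D|r|/V}\le D'\,p_{3\gamma^2L}(\mu L-x).$$
We also recall the Green function of a Brownian motion with drift:
$$
\int_0^\infty p_{\beta L}(\mu L-x)\,dL=\mu^{-1}\min\big(1,e^{2\mu x/\beta}\big),\qquad\beta>0. \tag{20}
$$
Together with Markov's inequality and (18) for $p=2\zeta$, these bound the inner integral of (19) by $De^{D|b|}\min(1,e^{2\zeta y})$, uniformly in $t$.

Now fix $y$, let $t\to0$, and substitute $L=x/\mu+\xi\sqrt x$. At fixed $\xi$ we have $L\to\infty$ and $r/V\to0$, while $\sqrt x\,p_V(r)$ tends to a Gaussian function of $\xi$ with integral $1/\mu$. The dominating function $\sqrt x\,p_{3\gamma^2L}(\mu L-x)$ also tends to a Gaussian with integral $1/\mu$, and its own integral is $1/\mu$ by (20). The generalized dominated convergence theorem thus applies. For all but countably many $y$, the inner integral tends to $\mu^{-1}e^{\zeta^2v_\infty/2}P(Y_\infty(b,-\zeta)<e^y)$. Integrating over $y$, we obtain
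$$
J_t(b)\to H(b)=\frac{e^{\zeta^2v_\infty/2}}{\zeta\mu}\,E\,Y_\infty(b,-\zeta)^{-\zeta},\qquad J_t(b)\le De^{D|b|}. \tag{21}
$$

The return $b$ enters $Y_\infty$ only through the factor $e^{b\kappa_\infty}$, and $\kappa_\infty>0$ on $(0,1]$. So $H$ is positive and *strictly decreasing*. Insert (21) in (16), and set $c_q^\pm=\frac12q(q-1)E[f_\pm(b)H(b)]$ with $b$ standard normal. This gives our second result. *For every $q>1$, as $t\to0$,*
$$
\boxed{\ \langle(X_t)_\pm^q\rangle\sim c_q^\pm\,t^{\zeta_q},\qquad0<c_q^+<c_q^-<\infty .\ } \tag{22}
$$
Replacing $f_\pm$ by $1$ gives the scaling of $\langle\theta_t^{q/2}\rangle$ for all $q>0$. By the Burkholder–Davis–Gundy inequalities, $\langle|X_t|^q\rangle$ is then of exact order $t^{\zeta_q}$ for $0<q\le1$ as well.

**Skewness and leverage.** Even and odd moments lie on one curve $\zeta_q$, the first moment being zero. Let $c=c_3^--c_3^+>0$. The ratio $\langle X_t^3\rangle/\langle|X_t|^3\rangle$ tends to the strictly negative limit $-c/(c_3^-+c_3^+)$. By (2), for every $n\ge1$ and as $\delta\to0$,
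$$
\mathcal L_\delta(n)\sim-\frac c3\,\delta^{\zeta_3-2}\big[(n+1)^{\zeta_3}-2n^{\zeta_3}+(n-1)^{\zeta_3}\big]<0. \tag{23}
$$
This is a scale invariant leverage effect. The skewness survives because $\kappa_L$, the coupling between a return and the field over the same interval, has a nonzero limit at small scales.

More can be said when $h$ has exactly the covariance of the MRW:
$$
C(r)=\gamma^2\ln_+(\ell/|r|),\qquad k(u)=a\,u^{-1/2}\mathbf 1_{u\le\ell},\qquad0<a\le\gamma/3. \tag{24}
$$
Appendix B shows that a suitable field $\omega$ exists and proves the next two statements.

First, the whole process is stochastically self-similar, up to an event of very small probability. For $0<\lambda<1$, let $\Lambda$ be the first time at which $\alpha L+\gamma W_L$ reaches $\ln(1/\lambda)$, where $W$ is an independent Brownian motion. *For all $p>0$, uniformly in $\lambda$, the total variation distance between laws obeys*
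$$
d_{TV}\Big((X_{\lambda s})_{0\le s\le t},\ (e^{-\Lambda/2}X_s)_{0\le s\le t}\Big)\le D_p\,t^p. \tag{25}
$$
Second, *the continuous time correlation $\mathcal L(\tau)=\lim_{n\to\infty}\mathcal L_{\tau/n}(n)$ exists, and for all $p>0$, as $\tau\to0$,*
$$
\mathcal L(\tau)=-\frac c3\,\zeta_3(\zeta_3-1)\,(\sigma^2\tau)^{\zeta_3-2}+O(\tau^p). \tag{26}
$$

For small $\gamma$, $\zeta_q=q/2-\gamma^2q(q-2)/8+O(\gamma^4)$. To this order it is the MRW spectrum with intermittency parameter $\gamma^2/4$. The exponent of the leverage correlation is fixed by the intermittency, whereas it is a free parameter in [7]. The typical value $\gamma^2/4=0.03$ quoted there gives $\mathcal L(\tau)\propto-\tau^{-0.54}$.

## 5 Conclusion

Averaging past prices in business time makes the retarded model well posed and gives the exact formula (12). The first order result of [3] is its weak coupling limit. Beyond that limit the amplitude is multiplied by $e^{4\eta^2}$, and the integrated correlation is unchanged. With an inverse square root kernel, the same model is a continuous martingale with stationary increments, multifractal moments, persistent skewness and a scale invariant leverage effect. This answers the questions raised in [3] and [7] while keeping returns unpredictable.

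The construction has limitations. Scale invariance holds up to corrections smaller than any power in case (24), and asymptotically in general, whereas the scaling of moments in [2, 10] is exact. All moments of returns are finite, so power-law tails would need a further ingredient. Finally, we have made no comparison with data. The correlations measured in [3] were fitted by exponentials, and whether (26) describes any market at short lags remains to be tested.

## Appendix A: changing clocks

The following argument is classical [15]. Let $\nu$ be either Lebesgue measure or $M$, and let $\chi\ge0$ have integral one. By (6),
$$
\Big\langle\int\nu(du)\,F(A(u),T_u\varpi)\Big\rangle=E\iint M(dv)\,\nu(dw)\,\chi(v)\,F(A(w)-A(v),T_w\varpi)=E\int\nu(dw)\,\Psi(w,T_w\varpi),
$$
where $\Psi(w,\varpi)=\int M(dv)\,\chi(v+w)F(-A(v),\varpi)$. Since $A$ maps $M$ to Lebesgue measure, $\int\Psi\,dw=\int F(t,\varpi)\,dt$.

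If $\nu$ is Lebesgue measure, the stationarity of $P$ turns the right side into $\int EF\,dt$. This is (8).

If $\nu=M$, a second use of (6) gives $\int\langle F(t,T_{\theta_t}\varpi)\rangle\,dt=\int\langle F(t,\varpi)\rangle\,dt$. Hence $T_{\theta_t}$ preserves $Q$ for almost every $t$. These maps form a flow, so such $t$ form a subgroup of full measure, which must be the whole line.

## Appendix B: the exactly logarithmic covariance

**Existence.** At frequency $\xi>0$, the Fourier transform of the covariance (24) is
$$\hat C=2\gamma^2\,{\rm Si}(\xi\ell)/\xi\ge1.8\,\gamma^2\min(\xi\ell,1)/\xi ,$$
where ${\rm Si}$ is the sine integral. The integral $\int_0^xy^{-1/2}e^{iy}dy$ is bounded in modulus by $2\sqrt x$. It is also bounded by $4$, after an integration by parts on $[1,x]$. Thus $|\hat k|^2\le16a^2\min(\xi\ell,1)/\xi\le\hat C$ for $a\le\gamma/3$. We take $\omega$ with spectral density $\hat C-|\hat k|^2$.

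**Scaling in business time.** On $[0,\ell]$ we have $C(e^{-L}r)=C(r)+\gamma^2L$. Also, ${\rm Cov}(B_v,h(u))=K(u)-K((u-v)_+)$ is homogeneous of degree $1/2$ there. Comparing covariances and using (7) and (F2), we find that under $Q$,
$$
\big(e^{L/2}B_{e^{-L}u},\,A(e^{-L}u)\big)_{0\le u\le\ell}\ \overset{\rm law}{=}\ \big(B_u,\,e^{-\Omega}A(u)\big)_{0\le u\le\ell}, \tag{27}
$$
where $\Omega$ is an independent normal variable of mean $\alpha L$ and variance $\gamma^2L$.

**Proof of (25).** Fix $L=\epsilon$ and let $Z_0=(B,A)$ on $[0,\ell]$. Using an independent auxiliary variable, we can realize (27) as an almost sure equality. Its right side is then built from a copy $Z_1$ of $Z_0$ and a variable $\Omega_1$ independent of $Z_1$. Repeat the operation on $Z_1$, and so on, with a fresh auxiliary variable each time. By induction, $Z_j,\Omega_1,\dots,\Omega_j$ are independent.

Let $J$ be the first $j$ such that $\Sigma_j=\Omega_1+\dots+\Omega_j\ge\ln(1/\lambda)$. It is finite because $\alpha>0$. Decomposing over the values of $J$ shows that $Z_J$ is a copy of $Z_0$ independent of $(J,\Sigma_J)$. Extend $Z_J$ beyond $\ell$ with fresh randomness, and let $X'$ be the copy of $X$ that it defines. By construction,
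$$X_{se^{-\Sigma_J}}=e^{-\epsilon J/2}X'_s\qquad\text{for all }0\le s\le t,$$
except on an event of probability at most $Q(A(\ell)<t)$.

As $\epsilon\to0$, $(\epsilon J,\Sigma_J)$ tends in law to $(\Lambda,\ln(1/\lambda))$. The two sides therefore tend in law to the two processes in (25). Total variation distance is lower semicontinuous under weak convergence, so (25) follows from (9).

**Proof of (26).** Let $G(u,t)=\langle B_u\mathbf 1_{A(u)<t}\rangle$, so that $m=3\int G\,du$ by (11). We again represent $Q$ through (7).

For $u\ge\ell$, let $\varphi$ equal $1$ on $[0,u]$, vanish outside $[-\ell,u+\ell]$, and be linear in between. The lower bound on $\hat C$ gives $\int|\hat\varphi|^2/\hat C\le Du$. Hence there is a centred Gaussian variable $\Gamma$, linear in $h$, with ${\rm Cov}(\Gamma,h(v))=\varphi(v)$ and $E\Gamma^2\le Du$. With $d={\rm Cov}(\Gamma,B_u)$, the Cameron–Martin formula gives
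$$
G(u,te^y)=E\Big[(B_u+yd)\,\mathbf 1_{A(u)<t}\,e^{-y\Gamma-y^2E\Gamma^2/2}\Big].
$$
So $G$ is smooth in $t$. By the Cauchy–Schwarz inequality, $|(t\partial_t)^jG|\le D_ju^{j+1}Q(A(u)<t)^{1/2}$. Then (9) gives, for all $j$ and $p$,
$$
|(t\partial_t)^jG(u,t)|\le D_{j,p}\,(t/u)^p,\qquad u\ge\ell,\quad t\text{ bounded}. \tag{28}
$$
The region $u\ge\ell$ thus contributes $O(t^p)$ to $m$ and to each of its derivatives.

For $u=\ell e^{-L}$ we use (27). Take $\zeta$ and $\mu$ at $q=3$, so that $e^{-3L/2}p_{\gamma^2L}(x-\alpha L)=e^{-\zeta x}p_{\gamma^2L}(x-\mu L)$. By (20),
$$
\int_0^\ell G(u,t)\,du=\frac\ell\mu\int_{-\infty}^{\infty}e^{-\zeta x}\min\big(1,e^{2\mu x/\gamma^2}\big)\,G(\ell,te^x)\,dx .
$$
Replacing the minimum by $1$ changes the integrand only for $x<0$. By (28), the resulting error is smooth, and it is $O(t^p)$ together with all its derivatives. After this replacement the integral over $x$ equals $t^\zeta\langle B_\ell A(\ell)^{-\zeta}\rangle/\zeta$. Hence $m$ is smooth on $(0,\infty)$, and
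$$
m(t)=-c\,t^{\zeta_3}+O(t^p),\qquad c=-\frac{3\ell}{\mu\zeta_3}\big\langle B_\ell\,A(\ell)^{-\zeta_3}\big\rangle ,
$$
where the expansion may be differentiated. The constant $c$ is positive by (22). Finally, (2) gives $\mathcal L=m''/(3\sigma^4)$, which is (26).
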